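\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\sP}{\#\mathrm{P}}
\newcommand{\lev}{\mathop{\rm lev}\nolimits}
\newcommand{\vol}{\mathop{\rm vol}\nolimits}

\title[Patterns in a Random Walk]{Patterns in a Random Walk,\\
Layered Posets, and Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random walk with $n$ steps visits $n+1$ points, whose relative order is
its ordinal pattern. For steps uniform on $[-1,1]$, the probability of a
pattern is $1/(2^nn!)$ times a number of alcoves of an affine Weyl group.
We prove that computing this number is $\sP$-complete, as conjectured by
Denoncourt.

The proof goes through a system of particles on a line, each of which is
held back by its neighbor according to a rule which depends on their
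positions. The histories of the system are the linear extensions of a
planar poset of dimension at most two. We show that counting them is
$\sP$-complete, by using moments of order statistics to simulate
differential operators. We also show that, for symmetric log-concave
steps, a pattern becomes less likely when its crossing numbers increase,
and that log-concavity on each half-line separately is not enough for
this.
\end{abstract}
\maketitle

\section{Introduction}

Let a walk start at $0$ and take $n$ independent steps with a common
density $f$. Its $n+1$ positions are almost surely distinct. Their ranks,
listed in order of time, form a permutation $\pi$ of $\{0,\ldots,n\}$,
the {\em ordinal pattern} of the walk. We write $p_f(\pi)$ for the
probability of this pattern. When $f$ is uniform on $[-1,1]$, we put
\[
K(\pi)=2^n\,n!\,p_f(\pi).
\]
Denoncourt~\cite{Den} showed that $K(\pi)$ is an integer, and conjectured
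\cite[Section 7]{Den} that computing it is $\sP$-complete. We prove this
conjecture. Throughout, completeness refers to polynomial-time Turing
reductions.

\begin{thm}\label{mainthm}
Computing $K(\pi)$ from $\pi$ is $\sP$-complete.
\end{thm}

The main step concerns {\em layered posets}. Such a poset is a sequence
of chains, together with relations which put some elements of each chain
below some elements of the preceding chain.

\begin{thm}\label{posetthm}
Counting the linear extensions of a layered poset is $\sP$-complete. In
particular, counting linear extensions is $\sP$-complete for posets which
have a planar Hasse diagram and dimension at most two.
\end{thm}

Although the individual probabilities are hard to compute, they can often
be compared. Let $\lev_{ij}(\pi)$ be the number of steps which cross both
the $i$th and the $j$th gap between consecutive ranks. Denoncourt also
conjectured that patterns with larger values of $\lev_{ij}$ are less
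likely, for symmetric densities which are log-concave on $(0,\infty)$. A
short argument shows that this holds with one more hypothesis, and fails
without it.

\begin{thm}\label{monothm}
Let $f$ be symmetric, and log-concave and nonincreasing on $(0,\infty)$.
If $\lev_{ij}(\pi)\le\lev_{ij}(\tau)$ for all $i,j$, then
$p_f(\pi)\ge p_f(\tau)$. This is false if the word ``nonincreasing'' is
omitted.
\end{thm}

Ordinal patterns are a standard tool for time series~\cite{BP}. Elizalde
and Martinez~\cite{EM} described the set of steps which produce a given
pattern as a simplicial cone, and determined when two such cones differ
by a permutation of the steps. Denoncourt~\cite{Den} found that
$p_f(\pi)$ has a product formula when $f$ is the Laplace density, and
that $K(\pi)$ is the size of an interval in the weak order of the affine
Weyl group of type $A$. Theorem~\ref{mainthm} shows that the uniform case
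has no formula which can be evaluated in polynomial time, unless every
function in $\sP$ can be so evaluated.

The number $K(\pi)$ is the normalized volume of a polytope in which
certain sums of consecutive coordinates are at most 1. These polytopes
were studied by Ayyer, Josuat-Verg\`es and Ramassamy~\cite{AJR}. Computing
the volume of a general polytope is $\sP$-hard~\cite{DF}, and
Theorem~\ref{mainthm} shows that this small class is already hard. Only
exact computation is at issue, since volumes can be approximated in
randomized polynomial time~\cite{DFK}.

Brightwell and Winkler~\cite{BW} proved that counting linear extensions
is $\sP$-complete for general posets. The result closest to
Theorem~\ref{posetthm} is that of Dittmer and Pak~\cite{DP}, who proved
the same for posets of dimension two, using gadgets found by computer.
Theorem~\ref{posetthm} restricts the class further, and its proof needs
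no computation.

A linear extension of a layered poset can be read as a history of
particles, one on each chain, which advance one at a time. A particle may
move to a given position only after its neighbor has reached a specified
position. If the rule says only that the particles may not collide, the
poset is a skew Young diagram. The count is then a
determinant~\cite{Aitken}, which can be obtained by reflection in the
walls of a Weyl chamber~\cite{GZ}. Theorem~\ref{posetthm} shows what
happens when the walls are replaced by arbitrary staircases.

Our reductions use polynomial interpolation in the manner of
Valiant~\cite{Val}. The expansion of a product of differences as a sum
over orientations is that of Alon and Tarsi~\cite{AT}. The use of linear
substitutions in two variables at a time to build a hard quantity
resembles the linear-optical arguments of Aaronson~\cite{Aar}.

The paper is arranged as follows. Section 2 fixes the definitions.
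Section 3 gives the integral formula for $p_f(\pi)$, shows that $K$ is in
$\sP$, and proves Theorem~\ref{monothm}. In section 4 we count perfect
matchings with differential operators. In section 5 we evaluate these
operators by counting linear extensions, which proves
Theorem~\ref{posetthm}. In section 6 we recover the number of linear
extensions from the asymptotics of pattern probabilities, which proves
Theorem~\ref{mainthm}.

\section{Definitions}

We call $0,\ldots,n$ the {\em levels}. A pattern $\pi$ is a path
$\pi(0),\ldots,\pi(n)$ which visits each level once. The $j$th {\em gap}
lies between levels $j-1$ and $j$, and $I_k$ is the set of gaps between
$\pi(k-1)$ and $\pi(k)$. Thus $\lev_{ij}(\pi)$ is the number of $k$ with
$i,j\in I_k$. For $g\in\R^n$ and a set $I$ of gaps, we write
$g(I)=\sum_{j\in I}g_j$.

A {\em layered poset} $P$ is given by disjoint chains $P_1,\ldots,P_R$,
its {\em rows}, which may be empty, and a set of {\em links} $v<v'$ with
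$v\in P_{r+1}$ and $v'\in P_r$ for some $r$. The order is generated by
the rows and the links. We write $e(P)$ for the number of linear
extensions. The order-preserving maps $P\to[0,1]$ form a polytope of
volume $e(P)/|P|!$~\cite{St86}.

A layered poset has a planar Hasse diagram. To see this, put the rows on
successive vertical lines, with the heights of the elements given by a
linear extension. If two links cross, one of them follows from the other,
and so is not a covering relation.

It also has dimension at most two. Suppose that $u,v,w$ lie in rows of
decreasing index, and that $v$ is incomparable to both $u$ and $w$. A
chain from $u$ to $w$ would meet the row of $v$, and would give $u<v$ or
$v<w$. Thus $u$ and $w$ are incomparable. The row index therefore orients
the incomparability graph transitively, which is the criterion
of~\cite{DM}.

We write $(z)_k=z(z+1)\cdots(z+k-1)$ and $z_+=\max(z,0)$.

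\section{The integral formula}

Suppose that the walk has pattern $\pi$, and let $g_j>0$ be the length of
the $j$th gap between its sorted positions. The $k$th step is then
$\pm g(I_k)$. The linear map from gaps to steps and its inverse both have
integer matrices, so the map preserves volume. For symmetric $f$, this
gives the formula of~\cite{EM,Den},
\begin{equation}\label{integral}
p_f(\pi)=\int_{(0,\infty)^n}\prod_{k=1}^n f(g(I_k))\,dg .
\end{equation}
In the uniform case it becomes
\begin{equation}\label{volume}
K(\pi)=n!\,\vol\{g\in(0,\infty)^n: g(I_k)\le1\mbox{ for all }k\}.
\end{equation}

\begin{lemma}\label{member}
The function $K$ is in $\sP$.
\end{lemma}

{\em Proof.} We use Stanley's map~\cite{St77}. Each gap lies in some
$I_k$, so the region in~(\ref{volume}) is contained in the unit cube. Let
$z_j=g_1+\cdots+g_j$, and let $u_j$ be its fractional part, with
$z_0=u_0=0$. Up to null sets, $g\mapsto(u_1,\ldots,u_n)$ is a
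volume-preserving bijection of the cube. For $i<j$, we have $z_j-z_i<1$
exactly when the sequence $u_i,\ldots,u_j$ has no descent, or has one
descent and $u_j<u_i$. Thus $K(\pi)$ counts the relative orders of
$u_1,\ldots,u_n$ which pass $n$ tests of this form. \qed

\medskip
{\em Proof of Theorem~\ref{monothm}.} Let $\phi=\log f(0+)-\log f$ on
$(0,\infty)$, with $\phi(0)=0$. This function is convex and
nondecreasing. We may assume that it is finite, since it is almost
everywhere an increasing limit of finite functions of the same kind, and
we will prove a pointwise inequality.

Fix $g$. Write $\phi[i,j]=\phi(g_i+\cdots+g_j)$, which we take to be 0 if
$i>j$, and for $i\le j$ put
\[
\Delta_{ij}=\phi[i,j]-\phi[i+1,j]-\phi[i,j-1]+\phi[i+1,j-1].
\]
Then $\Delta_{ii}\ge0$ by monotonicity, and $\Delta_{ij}\ge0$ for $i<j$
by convexity. The sum of the $\Delta_{ij}$ over $a\le i\le j\le b$
telescopes to $\phi[a,b]$. Hence
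\[
\sum_k\phi(g(I_k))=\sum_{i\le j}\lev_{ij}(\pi)\,\Delta_{ij}.
\]
The integrand in~(\ref{integral}) is therefore at least as large for
$\pi$ as for $\tau$.

For the last assertion, let $f$ be uniform on $[-3,-2]\cup[2,3]$, and
take $\pi=(1,2,3,0)$ and $\tau=(1,3,0,2)$. The sets $I_k$ are
$\{2\},\{3\},\{1,2,3\}$ for $\pi$, and $\{2,3\},\{1,2,3\},\{1,2\}$ for
$\tau$. Thus $\lev_{ij}(\pi)\le\lev_{ij}(\tau)$ for all $i,j$. The pattern
$\pi$ needs one step to be longer than two others together, so
$p_f(\pi)=0$. All steps near $(2.4,-2.6,2.4)$ give $\tau$, so
$p_f(\tau)>0$. \qed

\section{Differential operators and perfect matchings}

We start from the theorem of Dagum and Luby~\cite{DL} that counting the
perfect matchings of a 3-regular bipartite graph is $\sP$-complete.

Let $s=(s_1,\ldots,s_{12})$ be indeterminates, and let $\partial_r$
denote $\partial/\partial x_r$. A {\em word} is a finite sequence of
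operators on Laurent polynomials in $x_1,\ldots,x_R$. Each operator is
either multiplication by one of the $x_r$, or a {\em lowering operator}
\begin{equation}\label{lower}
B_r(c_0,c_1)=\left(\partial_r-\frac{c_0}{x_r}\right)
 -\left(\partial_{r+1}-\frac{c_1}{x_{r+1}}\right),
\end{equation}
where $1\le r<R$ and $c_0,c_1\in\{0,s_1,\ldots,s_{12}\}$. We call the
word {\em closed} if it has equally many operators of the two kinds, and
the result of applying it to 1 does not involve the $x_r$. This result is
the {\em value} $W(s)\in\Z[s]$ of the word.

\begin{lemma}\label{wordlemma}
There is a fixed vector $\rho$ of twelve algebraic numbers with the
following property. Given a 3-regular bipartite graph $G$, we can
construct in polynomial time a closed word and a rational number $\kappa$
such that $G$ has exactly $\kappa W(\rho)$ perfect matchings.
\end{lemma}

{\em Proof.} Let the two sides of $G$ be $A$ and $A'$, each of size $q$,
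and take one variable for each of the $R=2q$ vertices. Consider
\begin{equation}\label{match}
\prod_{uv\in G}(\partial_u-\partial_v)\;
\prod_{u\in A}x_u\prod_{v\in A'}x_v^2,
\end{equation}
where the first product runs over edges with $u\in A$ and $v\in A'$. A
term in the expansion assigns each edge to one of its ends. It is nonzero
exactly when each vertex of $A$ receives one edge and each vertex of $A'$
receives two. This says that the edges assigned to $A$ form a perfect
matching, and the term is then $(-1)^{2q}2^q$. Thus~(\ref{match}) is
$2^q$ times the number of perfect matchings.

The operator $\partial_r-\partial_{r+1}$ is $B_r(0,0)$. To treat an edge
whose variables are not adjacent, we need to exchange adjacent variables.
For $|i-j|=1$, let
\[
E_{ij}=x_i(\partial_i-\partial_j).
\]
The polynomial $x_i^k(x_i+x_j)^l$ is an eigenvector of $E_{ij}$ with
eigenvalue $k$. For $\lambda\ne1$, put
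\[
\varphi_\lambda(z)=\sum_{l=0}^4\binom zl(\lambda-1)^l .
\]
This is a quartic with $\varphi_\lambda(k)=\lambda^k$ for $k=0,\ldots,4$.
On polynomials of joint degree at most 4 in $x_i$ and $x_j$, the operator
$\varphi_\lambda(E_{ij})$ is therefore the substitution which multiplies
$x_i$ by $\lambda$ and fixes $\sigma=x_i+x_j$. It follows that on these
polynomials
\begin{equation}\label{swap}
\varphi_2(E_{ij})\,\varphi_{-1}(E_{ji})\,\varphi_{1/2}(E_{ij})
\end{equation}
exchanges $x_i$ and $x_j$. Indeed, it fixes $\sigma$, and moves the point
of evaluation by
\[
x_i\mapsto2x_i\mapsto2\sigma-2x_i\mapsto\sigma-x_i .
\]

We now compute~(\ref{match}) as follows. We build the monomial by $3q$
multiplications. For each edge, we make its two variables adjacent by at
most $R$ exchanges, and apply $\pm B_r(0,0)$. Before each exchange, every
variable has degree at most 2, so~(\ref{swap}) is valid.

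Let $\rho$ list the roots of $\varphi_2$, $\varphi_{-1}$ and
$\varphi_{1/2}$. Up to a rational constant, (\ref{swap}) is a product of
twelve factors $E_{ij}-\rho_l$ or $E_{ji}-\rho_l$. We replace each
$\rho_l$ by $s_l$, and use
\[
E_{r,r+1}-s_l=x_rB_r(s_l,0),\qquad
E_{r+1,r}-s_l=-x_{r+1}B_r(0,s_l).
\]
After the signs and constants are moved into $\kappa$, we have a word. For
every $s$, the operators $E_{ij}-s_l$ take homogeneous polynomials to
homogeneous polynomials of the same degree. The final result is thus a
homogeneous polynomial of degree $3q-3q=0$, and the word is closed. \qed

\section{Order statistics and layered posets}

The lowering operators appear in the moments of order statistics, once
the ranks are allowed to be negative. We will reach these ranks by
interpolation.

\subsection{The moments}

Let $Y_1<\cdots<Y_T$ be the order statistics of $T$ independent uniform
points in $[0,1]$. For $i_1\le\cdots\le i_a$, we have the standard formula
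\begin{equation}\label{moment}
\E\prod_{l=1}^aY_{i_l}=\frac{1}{(T+1)_a}\prod_{l=1}^a(i_l+l-1).
\end{equation}
The left side is the probability that, when $a$ new uniform points are
added one at a time, the $l$th falls below $Y_{i_l}$ for every $l$. If the
first $l-1$ have done so, then the next falls into one of $T+l$ equally
likely spacings, of which $i_l+l-1$ are below $Y_{i_l}$.

\subsection{Evaluating a word}

\begin{lemma}\label{evallemma}
Given an oracle for $e(P)$ on layered posets, the value $W(s)$ of a
closed word can be computed in time polynomial in $R$ and the length of
the word.
\end{lemma}

{\em Proof.} Let the word have $m$ lowering operators, and let the $k$th
to be applied be $B_{r_k}(c_{k,0},c_{k,1})$. Let $C_r(k)$ be the number of
multiplications by $x_r$ which precede it, and $C_r$ the total number of
multiplications by $x_r$. For $\epsilon\in\{0,1\}$, put
\[
\gamma_{k,\epsilon}=c_{k,\epsilon}-C_{r_k+\epsilon}(k).
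\]

We expand the word by choosing one of the two brackets in~(\ref{lower})
at each lowering operator. A choice is a vector
$\epsilon\in\{0,1\}^m$, under which the $k$th operator lowers the exponent
of $x_{r_k+\epsilon_k}$. Let $A_k$ be the number of earlier operators
which lower the same variable, and let $N_r$ be the total number which
lower $x_r$; both depend on $\epsilon$. Since
$(\partial-c/x)x^d=(d-c)x^{d-1}$, we get
\begin{equation}\label{expand}
W(s)=(-1)^m\sum_\epsilon\;\prod_{k=1}^m(-1)^{\epsilon_k}
(\gamma_{k,\epsilon_k}+A_k)\prod_{r=1}^Rx_r^{C_r-N_r}.
\end{equation}
The word is closed, so the terms with any given
$(N_1,\ldots,N_R)\ne(C_1,\ldots,C_R)$ cancel.

For a new indeterminate $t$, put
\[
T=(2m+1)t,\qquad \nu_{k,\epsilon}=(2k-\epsilon)t+\gamma_{k,\epsilon},
\]
and define
\begin{equation}\label{Mdef}
M(t,s)=\sum_\epsilon
\frac{\prod_{k}(-1)^{\epsilon_k}(\nu_{k,\epsilon_k}+A_k)}
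{\prod_r(T+1)_{N_r}} .
\end{equation}
Then $Q(t,s)=((T+1)_m)^RM(t,s)$ is a polynomial with integer coefficients
and degree at most $mR$. By the cancellation in~(\ref{expand}),
\[
Q(0,s)=\frac{(-1)^m(m!)^R}{\prod_rC_r!}\,W(s).
\]
There are only thirteen variables. It is therefore enough to find the
integers $Q(t,s)$ for $s\in\{0,\ldots,mR\}^{12}$ and
$t\in\{t_0,\ldots,t_0+mR\}$, where $t_0$ is polynomially bounded. We will
take $t_0>4m(R+1)$, so that $|\gamma_{k,\epsilon}|<t/4$.

Fix such $t$ and $s$. Take $R$ independent samples of $T$ uniform points,
with order statistics $Y_{r,i}$, and put
\[
U_k=Y_{r_k,\nu_{k,0}},\qquad V_k=Y_{r_k+1,\nu_{k,1}} .
\]
The ranks used in any one sample lie between 1 and $T$, and increase with
$k$. Expanding the product and using~(\ref{moment}), we find
\begin{equation}\label{Mmoment}
M(t,s)=\E\prod_{k=1}^m(U_k-V_k).
\end{equation}

Now define a layered poset $P$ with $2R-1$ rows. Row $2r-1$ is a chain
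$y_{r,1}<\cdots<y_{r,T}$. Row $2r$ has an element $w_k$ for each $k$ with
$r_k=r$, in the order of $k$. The links are
\[
y_{r_k+1,\nu_{k,1}}<w_k<y_{r_k,\nu_{k,0}} .
\]
We compute the volume of the order polytope by integrating over the even
rows first. This gives
\begin{equation}\label{Ovol}
\frac{(T!)^R\,e(P)}{|P|!}=\E\,\Omega,
\end{equation}
where $\Omega\in[0,1]$ is the volume of the set of $(w_1,\ldots,w_m)$
which have $V_k\le w_k\le U_k$ and increase along each row.

Let $\delta=1/(2m+1)$. The Dvoretzky--Kiefer--Wolfowitz inequality, in
the form of~\cite{Mas}, states that the empirical distribution function
of a sample of size $T$ is uniformly within $\eta$ of the true one except
with probability $2e^{-2T\eta^2}$. We take $\eta=\delta/4$. Except with
probability $2Re^{-t\delta/8}$, we then have $|Y_{r,i}-i/T|\le\delta/4$
for all $r$ and $i$. In this case $V_k$ and $U_k$ are at distance less
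than $\delta/2$ from $(2k-1)\delta$ and $2k\delta$, so that
\[
V_1<U_1<V_2<U_2<\cdots<V_m<U_m .
\]
The order along the even rows is then automatic, and
$\Omega=\prod_k(U_k-V_k)$.

Thus~(\ref{Mmoment}) and~(\ref{Ovol}) differ by at most
$4Re^{-t\delta/8}$. We choose $t_0$ so that
\[
4R\,(T+m)^{mR}e^{-t/(16m+8)}<\tfrac12
\]
for all $t\ge t_0$; a polynomially bounded $t_0$ suffices. Then $Q(t,s)$
is the nearest integer to $((T+1)_m)^R$ times the left side
of~(\ref{Ovol}). Since $|P|=RT+m$, this takes one oracle call of
polynomial size. \qed

\medskip
{\em Proof of Theorem~\ref{posetthm}.} Counting linear extensions is in
$\sP$. With an oracle for layered posets, Lemma~\ref{evallemma} computes
the polynomial $W(s)$ of Lemma~\ref{wordlemma}. We evaluate it at $\rho$,
by exact arithmetic in a fixed number field, and obtain the number of
perfect matchings of $G$. The second assertion follows from the
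properties of layered posets in section 2. \qed

\section{Asymptotics of pattern probabilities}

Let $P$ be a layered poset with rows $P_1,\ldots,P_R$. We will compute
$e(P)$ from polynomially many values of $K$. The idea is to place the rows
one above another at distance about 1, so that a link becomes the
condition that a step has length at most 1. Many extra levels between the
rows will keep them apart.

\subsection{A rational function}

We enlarge $P$ to a layered poset $\hat P$ with rows $0,\ldots,R+1$. For
$1\le r\le R$, we add a new first element $\alpha_r$ and a new last
element $\omega_r$ to row $r$. Row 0 is a single element $\omega_0$, and
row $R+1$ is a single element $\alpha_{R+1}$. We add the links
\[
\alpha_{r+1}<\alpha_r,\qquad \omega_r<\omega_{r-1}\qquad(1\le r\le R).
\]
The order on $P$ is unchanged. The least element of $\hat P$ is
$\alpha_{R+1}$, and the greatest is $\omega_0$.

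Put $N=|\hat P|-1=|P|+2R+1$. Let $\mathcal C\subset\R^N$ be the cone of
order-preserving maps $y:\hat P\to\R$ with $y(\alpha_{R+1})=0$. For a
positive integer $u$, put $a_0=u$ and $a_1=\cdots=a_R=1$. On $\mathcal C$,
define the nonnegative linear functions
\[
L_r=y(\omega_r)-y(\alpha_{r+1})\quad(0\le r\le R),\qquad
\Lambda=\sum_{r=0}^Ra_rL_r ,
\]
and let
\[
F(u)=\int_{\mathcal C}e^{-\Lambda}\,dy .
\]

\begin{lemma}\label{polelemma}
Let $D(u)=(R!)^N\prod_{j=0}^R(u+j)^N$. Then $D(u)F(u)$ is a polynomial in
$u$ with integer coefficients and degree at most $N(R+1)$. We have
$F(u)\le(N+1)!$ for $u\ge1$, and, as a rational function,
\begin{equation}\label{pole}
\lim_{u\to-R}(u+R)^{|P|+1}F(u)=\frac{(-1)^Re(P)}{(R!)^2}.
\end{equation}
\end{lemma}

{\em Proof.} Let $S$ be a nonempty proper order ideal of $\hat P$. Call
$r$ {\em active} if $\alpha_{r+1}\in S$ and $\omega_r\notin S$. The first
condition holds for all $r$ from some $i\le R$ on, and the second for all
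$r$ up to some $j\ge0$. If $j<R$, then $\omega_{j+1}\in S$, so
$\alpha_{j+1}\in S$ and $i\le j$. Thus the active indices form a nonempty
interval. Let $a(S)$ be the sum of the $a_r$ over this interval. It is
one of $1,\ldots,R$ or one of $u,\ldots,u+R$, and it is $u+R$ exactly
when $\alpha_1\in S$ and $\omega_R\notin S$.

We split $\mathcal C$ according to the linear extensions of $\hat P$. On
each piece, take the $N$ differences between successive values of $y$ as
coordinates. The coefficient of the $k$th in $\Lambda$ is $a(S_k)$, where
$S_k$ consists of the first $k$ elements of the extension. Hence
\[
F(u)=\sum\prod_{k=1}^N\frac1{a(S_k)},
\]
summed over the linear extensions. This proves all but the last
assertion.

At most $|P|+1$ of the factors in a term have $a(S_k)=u+R$. Equality
holds exactly when the extension consists of
$\alpha_{R+1},\ldots,\alpha_1$, then a linear extension of $P$, and then
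$\omega_R,\ldots,\omega_0$. For such a term, the other values of $a(S_k)$
are $1,\ldots,R$ and $u+R-1,\ldots,u$. Their product at $u=-R$ is
$(-1)^R(R!)^2$. \qed

\subsection{Constructing the pattern}

Put $c=N+2$, and let $t\ge6c$ be an integer. We form a list of levels by
writing down rows $0,\ldots,R+1$ of $\hat P$ in turn, each in its own
order. Between rows $r$ and $r+1$ we insert a {\em block} of $a_rt$ new
levels, which we call block $r$. Let $n+1$ be the total number of levels.

The first $c$ levels of a block are {\em early}, and the last $c$ are
{\em late}. The {\em zone} $Z_r$ consists of row $r$, the late levels of
block $r-1$, and the early levels of block $r$; a block which does not
exist is omitted. A step is {\em short} if its ends lie in one block or
in one zone.

Each link of $\hat P$ joins two levels, and so spans an interval of
levels. We call it {\em maximal} if this interval is not contained in the
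interval of another link.

\begin{lemma}\label{pathlemma}
We can construct in polynomial time a pattern $\pi$ on these levels in
which every maximal link is a step, taken in one direction or the other,
and all other steps are short.
\end{lemma}

{\em Proof.} A level is the lower end of at most one maximal link, and
the upper end of at most one. The maximal links therefore divide the
elements of $\hat P$ into at most $N+1$ disjoint paths, some of which may
be single levels.

We can go from any level of row $r$ to any level of row $r'$ by short
steps, using one early and one late level of each block in between. We
join the paths end to end in this way, always using levels which have not
been used before. In the same way, we continue from the end of the last
path until we reach $Z_0$.

This uses at most $N+1$ early and $N+1$ late levels of each block, so each
block still has an unused level of each kind. We finish by visiting all
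of the unused levels in increasing order. These steps are also short.
\qed

\medskip
We now compute $K(\pi)$ from~(\ref{volume}). Let $z$ denote the heights
of the levels, which increase along the list and are defined up to
translation. For $v$ in row $r$, put $y(v)=z(v)-r$, and fix the
translation by $y(\alpha_{R+1})=0$.

For a link $v<v'$, the condition $z(v)-z(v')\le1$ says that
$y(v)\le y(v')$. The conditions for the maximal links imply those for all
links. Together with the order in the rows, they say that
$y\in\mathcal C$. Block $r$ occupies an interval of length
$z(\alpha_{r+1})-z(\omega_r)=1-L_r$. Integrating over the levels in the
blocks, we get
\begin{equation}\label{Gdef}
H(t):=t^N\,\frac{K(\pi)}{n!}\prod_{r=0}^R(a_rt)!
=t^N\int_{\mathcal C}\theta(y)\prod_{r=0}^R(1-L_r)_+^{a_rt}\,dy .
\end{equation}
Here $\theta(y)$ is the probability that all short steps of $\pi$ have
length at most 1, when the levels of each block are the order statistics
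of independent uniform points in its interval.

\subsection{The expansion}

\begin{lemma}\label{asymlemma}
There are numbers $h_0=F(u),h_1,h_2,\ldots$, independent of $t$, such
that for all $J\ge1$ and $t\ge6c$,
\begin{equation}\label{expansion}
\left|H(t)-\sum_{j<J}h_jt^{-j}\right|
\le5\cdot2^NF(u)\left(\frac{8(N+J)}t\right)^J .
\end{equation}
\end{lemma}

{\em Proof.} Write $F=F(u)$. By homogeneity, the part of $\mathcal C$ on
which $\Lambda\le\ell$ has volume $F\ell^N/N!$. Therefore
\begin{equation}\label{gamma}
\int_{\mathcal C}\Lambda^je^{-\Lambda/2}\,dy=2^{N+j}(N)_j\,F
\qquad(j\ge0).
\end{equation}

We first remove $\theta$. A step within a block has length at most 1,
since $L_r\ge0$. Suppose that $\Lambda\le1/3$. Then each row has extent at
most $1/3$, because $y(\omega_r)-y(\alpha_r)\le L_r\le\Lambda$ for
$1\le r\le R$. If the early and late levels of each block lie in the
first and last thirds of its interval, every zone thus has extent at most
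1. By Hoeffding's inequality~\cite{Hoe}, a given third receives at most
one sixth of the $a_rt$ points with probability at most $e^{-a_rt/18}$.
Since $c\le t/6$, we get
\[
1-\theta(y)\le2(R+1)e^{-t/18}\le2^Ne^{-t/18}.
\]
The product in~(\ref{Gdef}) is always at most $e^{-t\Lambda}$, which is
at most $e^{-t/6}e^{-t\Lambda/2}$ when $\Lambda>1/3$. Replacing $\theta$
by 1 therefore changes $H(t)$ by at most
\begin{equation}\label{err1}
2^NFe^{-t/18}+2^NFe^{-t/6}\le2\cdot2^NF\,(8J/t)^J .
\end{equation}
The last step uses $e^{-x}\le(J/(ex))^J$ and $18/e<8$.

After this replacement, we rescale $y$ and put $\xi=1/t$. The right side
of~(\ref{Gdef}) becomes $\int_{\mathcal C}\psi_y(\xi)\,dy$, where
\[
\psi_y(\xi)=\prod_r(1-\xi L_r)_+^{a_r/\xi}\le e^{-\Lambda}.
\]
Fix $y\ne0$. For $0<\xi\le1/(2\Lambda)$, this agrees with
\[
\exp\left(\sum_ra_r\,\xi^{-1}\log(1-\xi L_r)\right),
\]
which is analytic for $|\xi|<1/\Lambda$ and equals $e^{-\Lambda}$ at 0.
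For complex $|\xi|\le1/(2\Lambda)$, we have
$|\xi^{-1}\log(1-\xi L_r)+L_r|\le L_r/2$, so the function is bounded by
$e^{-\Lambda/2}$. By Cauchy's estimate, its Taylor coefficients satisfy
\[
|b_j(y)|\le(2\Lambda)^je^{-\Lambda/2}.
\]
It follows that, for every $\xi>0$,
\begin{equation}\label{err2}
\left|\psi_y(\xi)-\sum_{j<J}b_j(y)\xi^j\right|
\le3\,(4\Lambda\xi)^Je^{-\Lambda/2}.
\end{equation}
Indeed, if $4\Lambda\xi\le1$, we sum the tail of the series. If
$4\Lambda\xi>1$, we bound $\psi_y$ by $(4\Lambda\xi)^Je^{-\Lambda/2}$,
and the $j$th term by $2^{-j}$ times the same quantity.

Now put $h_j=\int_{\mathcal C}b_j(y)\,dy$, so that $h_0=F$.
By~(\ref{gamma}), the integral of the right side of~(\ref{err2}) is at
most $3\cdot2^NF\,(8(N+J)/t)^J$. Adding~(\ref{err1}) proves the lemma.
\qed

\subsection{Recovering the leading term}

A single polynomially large $t$ gives $F(u)$ only to polynomial accuracy.
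Richardson extrapolation from several values of $t$ gives exponential
accuracy.

\medskip
{\em Proof of Theorem~\ref{mainthm}.} By Lemma~\ref{member} and
Theorem~\ref{posetthm}, it is enough to compute $e(P)$ in polynomial time
with an oracle for $K$.

Fix $u\in\{1,\ldots,N(R+1)+1\}$. Let $J$ be the least positive integer
with
\[
5\cdot2^{N-J}(N+1)!\,D(u)<\tfrac12 ,
\]
and put $t_1=32(N+J)$. Both are polynomially bounded, and $t_1\ge6c$. By
Lemma~\ref{pathlemma} and~(\ref{Gdef}), we can compute the rational
numbers $H(t_1),H(2t_1),\ldots,H(Jt_1)$ with $J$ oracle calls of
polynomial size. We then form
\[
\tilde F=\frac1{J!}\sum_{i=1}^J(-1)^{J-i}\binom Ji\,i^J\,H(it_1).
\]

The sum $\sum_{i=1}^J(-1)^{J-i}\binom Ji\,i^{J-j}$ is a $J$th finite
difference. It equals $J!$ for $j=0$, and 0 for $1\le j<J$. Substituting
(\ref{expansion}), we get
\[
|\tilde F-F(u)|\le\frac{2^J}{J!}\cdot5\cdot2^NF(u)\cdot4^{-J}
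\le5\cdot2^{N-J}(N+1)! .
\]
Thus the integer $D(u)F(u)$ is the nearest integer to $D(u)\tilde F$.

By Lemma~\ref{polelemma}, these $N(R+1)+1$ values determine the
polynomial $D(u)F(u)$. We then read off $e(P)$ from~(\ref{pole}). \qed

\section{Open problems}

Pattern probabilities are easy to compute for Laplace steps, and hard for
uniform steps. Our construction depends on the sharp edge of the uniform
density. Is it $\sP$-hard to compute $p_f(\pi)$ to a given number of
binary digits when $f$ is normal? This would cover Brownian motion
observed at equally spaced times. Is the Laplace density the only
symmetric log-concave density, up to scale, for which the problem is
easy?

The posets in section 5 have many rows. For a fixed number of rows, the
linear extensions can be counted in polynomial time by a recursion over
order ideals, and for skew Young diagrams there is a determinant. Which
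other families of links allow a polynomial-time count?

\end{document}
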